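\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\MA}{{\mathsf M}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bP}{{\mathbf P}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
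\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Welschinger invariants of real rational surfaces\\ whose real part is a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the purely real Welschinger invariants of the hyperboloid blown up at an arbitrary number of pairs of conjugate imaginary points. We express them through the numbers of holomorphic planes of Maslov index two in the complement of the real part, by means of a recursive formula of Monge--Amp\`ere type which preserves positivity. It follows that all these invariants are nonnegative. For every real nef and big class of positive anticanonical degree, they are positive and logarithmically equivalent to the genus zero Gromov--Witten invariants. No Del Pezzo hypothesis is needed.
\end{abstract}

\tableofcontents

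\section{Introduction}

Let $\Sig$ be a real rational surface with connected real part, and $D$ a real divisor class with $-DK_\Sig>0$. The purely real Welschinger invariant $W(\Sig,D)$ is the number of real rational pseudo-holomorphic curves of class $D$ through $-DK_\Sig-1$ generic real points, a curve being counted with the sign given by the parity of its number of solitary nodes \cite{W1}.

Itenberg, Kharlamov and Shustin \cite{IKS2} found a recursive formula with positive coefficients for these invariants. It applies to the plane blown up at no more than five points, of which at most two are imaginary, and to the real quadrics blown up at no more than one pair of imaginary points. They deduced that, for any real nef and big $D$,
\begin{equation}\label{goal}
W(\Sig,D)>0\qquad\text{and}\qquad \log W(\Sig,nD)=(-DK_\Sig)\,n\log n+O(n).
\end{equation}
Later they extended (\ref{goal}) to almost all real Del Pezzo surfaces of degree at least $2$ \cite{IKS3}, and Brugall\'e \cite{Br} treated some surfaces of degree $1$. Outside the Del Pezzo range, Welschinger invariants can be computed from Solomon's relations \cite{HS,Ch}, but these relations have terms of both signs. For an arbitrary surface whose real part is a torus, Welschinger \cite{W2} proved the nonnegativity of the invariants with a \emph{single} real point constraint.

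Denote by $\Sig_s$ the hyperboloid, that is, $\PP^1\times\PP^1$ with its standard real structure, blown up at $s$ pairs of conjugate imaginary points. Up to deformation, these are all the real rational surfaces whose real part is a torus \cite{DK}. For them, (\ref{goal}) is proved in \cite{IKS2} if $s\le1$, and in \cite{IKS3} if $s\le3$, which is the whole Del Pezzo range. Here the bound on $s$ is removed. For every $s$ we show that
\begin{itemize}
\item $W(\Sig_s,D)\ge0$ for all real classes $D$ with $-DK_{\Sig_s}>0$;
\item both statements (\ref{goal}) hold for all real nef and big classes with $-DK_{\Sig_s}>0$;
\item for the latter classes, the invariants with any number of conjugate pairs among the point constraints are positive as well
\end{itemize}
(see Theorem \ref{main} in section \ref{sec-main}). The inequality $-DK_{\Sig_s}>0$ only says that the number of point constraints is nonnegative. The hypothesis on the real part cannot be dropped: on any other real rational surface with nonempty connected real part, positivity fails after sufficiently many imaginary blow-ups (Remark \ref{sharp}). The conjecture of \cite{IKS1} on the plane blown up at arbitrarily many \emph{real} points is not settled here.

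The Caporaso--Harris type formulas of \cite{IKS2,IKS3} use a rational curve $E$ such that $-(K_\Sig+E)$ is nef, and no such curve exists for large $s$. Following \cite{W2}, we stretch the neck along the real part instead. With many real points, the limit curves contain a complicated component in the cotangent bundle of the torus, and this component occurs with both signs. The main task is to prove that the resulting signed numbers are nonnegative. This is done in two steps. First, we collect the holomorphic planes of Maslov index two into a potential $V$, which is a positive combination of hyperbolic cosines of linear forms on $\R^2$. The Welschinger invariants turn out to be the Taylor coefficients of the even function $\beta$ for which $V$ is symplectically equivalent to $x_2^2/2+\beta(x_1)$ (Proposition \ref{well} and Theorem \ref{corr}). Second, we compute $\beta$ by a Monge--Amp\`ere flow on $\C^2$ which preserves a cone of Laplace transforms of positive measures (Theorem \ref{rec} and Lemma \ref{cone}). For three real points the formula gives the Hessian determinant of $V$; a relation of this kind for monotone Lagrangian tori is due to Biran and Cornea \cite{BC}.

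Section \ref{sec-local} deals with real rational curves in the complex torus. The recursive formula and its positivity are proved in Section \ref{sec-rec}. Section \ref{sec-corr} relates these curves to the curves on $\Sig_s$, and Section \ref{sec-prop} contains the applications to Welschinger invariants.

\section{Real curves in the complex torus}\label{sec-local}

\subsection{Punctured discs}

Put $\T=(\C/2\pi\Z)^2$, with coordinates $\theta+iy$ and real part $L=\{y=0\}$. The determinant of two vectors is denoted by $\gam\wedge\gam'$. Given nonzero vectors $\gam_1,\dots,\gam_p\in\Z^2$, a \emph{disc of type} $\gam=(\gam_1,\dots,\gam_p)$ is a map from the punctured closed upper half-plane to $\T$ of the form
\begin{equation}\label{disc}
u(t)=\theta+\sum_{j=1}^p\gam_j\varphi_j(t),\qquad
\varphi_j(t)=\frac1i\log\frac{t-a_j}{t-\bar a_j},
\end{equation}
where $\theta\in L$ and the $a_j$ are distinct points with $\im a_j>0$. Such a disc is one half of a real rational curve whose punctures are all imaginary.

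The discs of type $\gam$ with $n$ labelled boundary points, taken modulo $PSL_2(\R)$, form a manifold of dimension $2p+n-1$. Hence the boundary of a disc with $p$ punctures passes through at most $2p-1$ generic points of $L$. From now on $n=2p-1$. We denote the above manifold by $\CM(\gam)$ and the evaluation map by $\ev:\CM(\gam)\to L^n$. Orient $\CM(\gam)$ using $\theta$, the complex coordinates $a_j$, and the boundary points listed in their cyclic order. This makes sense since $n$ is odd.

If the boundary of $u$ is immersed, put $w(u)=\pm1$ according to the intersection number modulo $2$ of the interior of $u$ with $L$. For a nodal curve this is the Welschinger sign.

\begin{lem}\label{sign}
At a regular point $u$ of $\ev$, the boundary of $u$ is immersed, and the local degree of $\ev$ equals $w(u)$ up to a sign depending only on $p$.
\end{lem}

\begin{proof}
Signs depending only on $p$ are ignored. Let $\Pol_d$ be the space of real polynomials of degree at most $d$, and $Q=\prod(t-a_j)(t-\bar a_j)$. Then $u'=(A,B)/Q$ with $A,B\in\Pol_{2p-2}$. The variations of $u$ form the space $\CV\subset(\Pol_{2p})^2/Q$ of functions whose residue at $a_j$ lies in $\C\gam_j$. The reparametrizations form the subspace $\Pol_2\cdot u'$.

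Moving a marked point $t_k$ moves its image along $u'(t_k)$. So the Jacobian of $\ev$ has the sign of the determinant of
$$\CV/\Pol_2\cdot u'\to\R^n,\qquad v\mapsto\big((u'\wedge v)(t_k)\big)_k,\qquad t_1<\dots<t_n.$$
We have $u'\wedge v\in\Pol_{2p-2}/Q$, and evaluation of this space at the $t_k$ has a positive Vandermonde determinant. There remains the determinant of the complex $\Pol_2\to\CV\to\Pol_{2p-2}/Q$. After clearing denominators, this is a subcomplex of the Koszul complex
$$0\to\Pol_2\to(\Pol_{2p})^2\to\Pol_{4p-2}\to0$$
of $(A,B)$. Evaluation at the points $a_j$ identifies the quotient complex with a complex linear isomorphism $\C^p\to\C^p$. These identifications vary continuously over the connected space of all $(a_j)$ and all nonzero real $(\gam_j)$. Thus the local degree is the sign of the determinant of the Koszul complex, which is the resultant of the binary forms $A,B$ \cite[Chapter 12]{GKZ}.

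These forms have even degree. Hence, in generic linear coordinates, the sign of the resultant is the product of the signs of $B$ at the real roots of $A$. This equals $(-1)^r$, where $r$ is the rotation number of the boundary of $u$. Finally, the vector function $\im u$ has winding number $r$ along a curve close to the boundary, and $0$ around each puncture. So the number of its interior zeros is $r$ modulo $2$.
\end{proof}

\subsection{Local Welschinger numbers}

For a generic configuration $\bp\in L^n$ put
$$P(\gam_1,\dots,\gam_p)=\frac12\sum_{\eps\in\{\pm1\}^p}\ \
\sum_{u\in\CM(\eps_1\gam_1,\dots,\eps_p\gam_p),\ \ev(u)=\bp}w(u).$$
The sum is finite since $\ev$ is semialgebraic. The terms $\eps$ and $-\eps$ are equal, as they count the two halves of the same curves. For $p=1$ we have $P=1$.

\begin{lem}\label{bracket}
The number $P$ does not depend on $\bp$. For any $\gam_0\in\Z^2\setminus\{0\}$,
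\begin{equation}\label{br}
\sum_{j=1}^p(\gam_0\wedge\gam_j)\big(P(\dots,\gam_j+\gam_0,\dots)-P(\dots,\gam_j-\gam_0,\dots)\big)=0,
\end{equation}
where the terms with $\gam_0\wedge\gam_j=0$ are omitted.
\end{lem}

\begin{proof}
Compactify the spaces $\CM$ by stable marked discs. The map $\ev$ extends, because the differences of values of $\varphi_j$ are logarithms of cross-ratios. When punctures collide in the interior, their vectors add up.

We use the usual cancellation by flipping a disc bubble (cf. \cite{So}). Consider a boundary face where a bubble carries $p'$ punctures and $n'$ marked points. Near this face their positions are $t_*+\rho a_j'$ and $t_*+\rho t_k'$ with $\rho\to0$. The substitution
$$(a_j',t_k',\gam_j)\mapsto(-\bar a_j',-t_k',-\gam_j)$$
on the bubble identifies our face with a face of the space with other signs $\eps$, and preserves $\ev$. Its effect on the orientation is the product of three signs: $(-1)^{p'+n'}$ for the reflection, $-1$ because $t_*$ is not reflected, and $(-1)^{n'(n'-1)/2}$ for reordering the marked points. If $n'=2p'-1$ or $n'=2p'$, then $n'(n'+1)/2\equiv p'\bmod2$, so the two faces have opposite orientations.

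Over a generic path of configurations, the dimension count allows only one kind of degeneration: a union of two discs, with $n'\in\{2p'-1,2p'\}$ for each of them. These cancel in pairs, and the first claim follows from Lemma \ref{sign}.

For the second claim, add a puncture $a_0$ with vector $\gam_0$, keeping $n=2p-1$. Now $\ev^{-1}(\bp)$ is an oriented surface. The function $\gam_0\wedge u$ is holomorphic at $a_0$, so we can put
$$h=\re(\gam_0\wedge u)(a_0)\in\R/2\pi\Z.$$
Consider the ends of a generic level curve of $h$, for all choices of $\eps_1,\dots,\eps_p$. They are of two kinds; any other degeneration either misses $\bp$ or gives only finitely many values of $h$.

The first kind is a union of two discs in which the disc not containing $a_0$ has $n'=2p'-1$. Flipping that disc preserves $h$, so these ends cancel.

The second kind is a collision $a_0=a_j$. The limit is a regular disc $u$ through $\bp$ whose $j$-th vector is $\eps_j\gam_j+\gam_0$. Formula (\ref{disc}) is smooth across the collision. So our surface has the local coordinate $a_0-a_j$, and by Lemma \ref{sign} its orientation is $w(u)$ times the complex one, up to a universal sign. Moreover, $h$ is the sum of $\eps_j(\gam_0\wedge\gam_j)\arg(a_0-a_j)$ and a smooth function. The algebraic number of ends at $u$ is therefore $\eps_j(\gam_0\wedge\gam_j)w(u)$. Summing up gives (\ref{br}).
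\end{proof}

\begin{lem}\label{poly}
The number $P$ is given by a homogeneous polynomial of degree $2p-2$ in the determinants $\gam_i\wedge\gam_j$. This polynomial is even in each $\gam_j$, and for $p\ge2$ it vanishes at $\gam_j=0$. For the standard basis $e_1,e_2$ one has $P(e_1,e_2,\dots,e_2)=(p-1)!$.
\end{lem}

\begin{proof}
By the preceding lemmas, $P$ is a constant multiple of the sum over $\eps$ of the integrals of the pull-back by $\ev$ of the volume form of $L^n$. Place one marked point at $\infty$, where $u=\theta$, and integrate over $\theta$. The remaining integrand is
$$\bigwedge_{k=1}^{2p-2}\ \sum_{i<j}\eps_i\eps_j(\gam_i\wedge\gam_j)\,d\varphi_i(t_k)\wedge d\varphi_j(t_k).$$
The integrals of the products of the angle forms do not depend on $\gam$; they are similar to Kontsevich's weights \cite{Ko}. They converge, since the integrands are pull-backs of volume forms of tori by semialgebraic maps. For $p\ge2$, a product which does not involve some index $j$ vanishes, because it does not depend on $a_j$. Evenness is clear from the definition.

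In the last statement, the curves in question are graphs of real rational functions of degree $p-1$. Exactly one of them passes through $2p-1$ generic real points. It is smooth, and its punctures can be labelled in $(p-1)!$ ways.
\end{proof}

\subsection{The generating series}

For even power series $f_1,\dots,f_p$ in $x=(x_1,x_2)$, let $\bP_p(f_1,\dots,f_p)$ be obtained from the polynomial $P$ by replacing each monomial $\prod\gam_j^{\alpha_j}$ by $\prod\partial^{\alpha_j}f_j(0)$. This is a symmetric multilinear form, and
$$\bP_p(\cosh\langle\gam_1,x\rangle,\dots,\cosh\langle\gam_p,x\rangle)=P(\gam_1,\dots,\gam_p).$$
For an even series $V$ put
\begin{equation}\label{beta}
\beta_V(t)=\sum_{p\ge1}\frac{\bP_p(V,\dots,V)}{p!}\,\frac{t^{2p-2}}{(2p-2)!}.
\end{equation}

\begin{proposition}\label{well}
Let $V$ be an even analytic germ with positive definite Hessian at $0$. Then $V$ is formally symplectically equivalent to $x_2^2/2+\beta_V(x_1)$. In particular, the following asymptotic expansions as $c\searrow V(0)$ coincide:
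\begin{equation}\label{volume}
\vol\{(x,\lambda)\in\R^3:\ V(x)+\lambda^2\le c\}\ \sim\ 2\sqrt2\,\pi\int_{t\ge0,\ \beta_V(t)\le c}(c-\beta_V(t))\,dt.
\end{equation}
This relation determines $\beta_V$.
\end{proposition}

\begin{proof}
The Poisson bracket of $\cosh\langle\gam_0,x\rangle$ and $\cosh\langle\gam_j,x\rangle$ is
$$\tfrac12(\gam_0\wedge\gam_j)\big(\cosh\langle\gam_j+\gam_0,x\rangle-\cosh\langle\gam_j-\gam_0,x\rangle\big).$$
Since (\ref{br}) is a polynomial identity, it means that $\sum_j\bP_p(f_1,\dots,\{g,f_j\},\dots,f_p)=0$ for all even $g,f_1,\dots,f_p$. Thus $\beta_V$ is invariant under Hamiltonian flows of even functions.

Bring the quadratic part $V_2$ of $V$ to the form $(x_2^2+\kappa x_1^2)/2$. The image of $\{V_2,\cdot\}$ in the space of forms of degree $2j$ consists of the forms with zero mean on the orbits of the flow of $V_2$. So it is complementary to $x_1^{2j}$. Hence, degree by degree, such flows bring $V$ to the form $x_2^2/2+\beta(x_1)$.

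The polynomial $P$ has total degree $2p-2$ in the first coordinates of the $\gam_j$, and the same degree in the second ones. So for $V=x_2^2/2+\beta(x_1)$, only the terms with $p-1$ arguments $x_2^2/2$ and one argument proportional to $x_1^{2p-2}$ contribute to $\bP_p(V,\dots,V)$. For the same reason, and since $P$ vanishes at $\gam_j=0$,
$$\bP_p\Big(\frac{x_1^{2p-2}}{(2p-2)!},\frac{x_2^2}2,\dots,\frac{x_2^2}2\Big)=P(e_1,e_2,\dots,e_2)=(p-1)!.$$
Therefore $\beta_V=\beta$. Integration over $x_2$ and $\lambda$ gives (\ref{volume}). The derivative in $c$ of the integral in (\ref{volume}) is the function inverse to $\beta_V$, whence the last claim.
\end{proof}

\section{Recursive formula}\label{sec-rec}

Throughout this section,
$$V=\sum_{i=1}^r v_i\cosh\langle\gam_i,x\rangle,\qquad\gam_i\in\R^2\setminus\{0\}.$$
Our aim is to show that $\beta_V$ has nonnegative coefficients as a series in $t,v_1,\dots,v_r$.

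\subsection{A Monge--Amp\`ere recursion}

Identify $z\in\C^2$ with the real matrix $Z$ whose columns are $\re z$ and $\im z$, and put $\delta=\det Z=\im(\bar z_1z_2)$. Let $\CA$ be the ring of real power series in $Z$ invariant under the right action of $O(2)$, that is, under $z\mapsto e^{i\varphi}z$ and $z\mapsto\bar z$. Writing $\Phi_{a\bar b}=\partial_a\bar\partial_b\Phi$, introduce on $\CA$ the operations
\begin{gather*}
\CE=z_1\partial_1+z_2\partial_2,\qquad
N=(z_1\bar z_2-z_2\bar z_1)(\partial_1\bar\partial_2-\partial_2\bar\partial_1),\qquad
\CL_n=n\CE+\tfrac12N,\\
\MA(\Phi,\Psi)=\tfrac12\big(\Phi_{1\bar1}\Psi_{2\bar2}+\Phi_{2\bar2}\Psi_{1\bar1}-\Phi_{1\bar2}\Psi_{2\bar1}-\Phi_{2\bar1}\Psi_{1\bar2}\big).
\end{gather*}
Thus $\CE$ is one half of the Euler operator, and $\MA(\Phi,\Phi)=\det(\Phi_{a\bar b})$.

The polynomials in $\CA$ are the polynomials in the symmetric matrix $ZZ^T$. Under the left action of $GL_2(\R)$ they split into pairwise non-isomorphic irreducible modules $\CA_{k,l}$, $k\ge l\ge0$, generated by $|z_1|^{2(k-l)}\delta^{2l}$. The operators $\CE$ and $N$ commute with this action. Applying them to the generators, we find
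\begin{equation}\label{eigen}
\CE=k+l,\qquad N=2l(2k+1)\qquad\text{on }\CA_{k,l}.
\end{equation}
In particular, for $n\ge1$ the operator $\CL_n$ is invertible on series without constant term. Put
$$b_0=\sum_i v_i,\qquad\Phi_0=\sum_i v_i\sum_{j\ge1}\frac{|\langle\gam_i,z\rangle|^{2j}}{j\,(2j)!},$$
and for $n\ge1$ define constants $b_n$ and series $\Phi_n\in\CA$ with $\Phi_n(0)=0$ by
\begin{equation}\label{recursion}
nb_n+\CL_n\Phi_n=\sum_{i+j=n-1}\MA(\Phi_i,\Phi_j).
\end{equation}
Both $b_n$ and $\Phi_n$ are homogeneous polynomials of degree $n+1$ in $v_1,\dots,v_r$.

\begin{thm}\label{rec}
One has $\beta_V(t)=\sum_{n\ge0}b_n(2t^2)^n$.
\end{thm}

\begin{proof}
The coefficients of both sides are polynomials in the $v_i$ and $\gam_i$. So we may assume that the $v_i$ are positive and the $\gam_i$ span $\R^2$. Then $V$ and $\Phi_0$ have positive definite Hessians, and $b_1>0$. Put
$$\Phi=\sum\Phi_n\tau^n,\quad b=\sum b_n\tau^n,\quad
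\Psi=\frac{\delta^2}{2\tau}+\Phi,\quad U=\CE\Psi+b=\frac{\delta^2}\tau+\CE\Phi+b.$$
The complex Hessian of $\delta^2$ has entries
$$(\delta^2)_{1\bar1}=\tfrac12|z_2|^2,\qquad(\delta^2)_{2\bar2}=\tfrac12|z_1|^2,\qquad(\delta^2)_{1\bar2}=\tfrac12\bar z_1z_2-z_1\bar z_2.$$
This gives $2\MA(\delta^2,\Phi)=(\frac12\CE^2-N)\Phi$ and $\MA(\delta^2,\delta^2)=-2\delta^2$. Since $N\Phi_0=0$, the recursion (\ref{recursion}) is equivalent to
\begin{equation}\label{flow}
\partial_\tau U=\MA(\Psi,\Psi)-\frac1{4\tau}\CE U.
\end{equation}

Give $z$ weight $1$ and $\tau$ weight $2$, and discard the terms of $\Phi$ and $b$ of weight greater than $2K+2$, for some large $K$. Then $\Phi$ and $b$ are polynomials, and (\ref{flow}) holds up to $O((|z|^2+\tau)^K)$. Let $c=b_0+\eps$ with $\eps>0$ small, and define the small number $\tau_c$ by $b(\tau_c)=c$. For $0<\tau<\tau_c$, let $G$ be the part of $\{U\le c\}$ near the origin. On $G$ we have $|z|^2=O(c-b)$ and $\CE U\ge(U-b)/2$. So $G$ is a star-shaped domain with smooth boundary. We need two identities:
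\begin{equation}\label{two}
\partial_c\int_G\CE U\,d\vol=2\vol G,\qquad
\int_G\MA(\Psi,\Psi)\,d\vol=\frac{\pi^2}2(c-b)^2.
\end{equation}
The first is the divergence theorem. The second is a case of the Duistermaat--Heckman formula \cite{DH}. Indeed, the form $\alpha=\im\partial\Psi$ satisfies $d\alpha\wedge d\alpha=8\MA(\Psi,\Psi)\,d\vol$. Its value on the generator of the circle action is $\CE\Psi$, which equals $c-b$ on $\partial G$. So $\alpha/(c-b)$ is a connection on the Hopf bundle $\partial G\to\PP^1$, and $\int_{\partial G}\alpha\wedge d\alpha=4\pi^2(c-b)^2$.

The first identity also shows that $\partial_c\vol G=O(\eps)$. Since $\partial_\tau\vol G=-\partial_c\int_G\partial_\tau U\,d\vol$, we get from (\ref{flow}) and (\ref{two})
\begin{equation}\label{ode}
\partial_\tau(\tau^{-1/2}\vol G)=-\tau^{-1/2}\big(\pi^2(c-b(\tau))+O(\eps^{K+1})\big).
\end{equation}

To find the limit as $\tau\to0$, write $z=e^{i\varphi}(x+iy)$ with $x,y\in\R^2$, $x\perp y$, $|y|\le|x|$ and $0\le\varphi<\pi$. Then $d\vol=(1-\delta^2/|x|^4)\,d\varphi\,dx_1\,dx_2\,d\delta$ on the domain $|\delta|\le|x|^2$. Substitute $\delta=\sqrt\tau\lambda$, and note that $\CE\Phi_0+b_0$ restricts to $V$ on $\R^2$. By dominated convergence,
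$$\lim_{\tau\to0}\tau^{-1/2}\vol G=\pi\vol\{V(x)+\lambda^2\le c\}.$$
Integrating (\ref{ode}) from $0$ to $\tau_c$, where $\vol G=0$, we obtain
$$\vol\{V(x)+\lambda^2\le c\}=\pi\int_0^{\tau_c}(c-b(\tau))\,\frac{d\tau}{\sqrt\tau}+O(\eps^{K+3/2}).$$
Put $\tau=2t^2$ and compare with (\ref{volume}). As $K$ is arbitrary, the theorem follows.
\end{proof}

\begin{rem}
For $V=v_1\cosh x_1+v_2\cosh x_2$, the recursion gives the coefficient $1/720$ of $v_1^2v_2^2$ in $b_3$, and $1/13440$ of $v_1^3v_2^2$ in $b_4$. Multiplying by $2^n(2n)!$, we get $8$ and $48$. These are the known invariants of the hyperboloid in bidegrees $(2,2)$ and $(3,2)$.
\end{rem}

\subsection{An invariant cone}

Let $\CK\subset\CA$ be the convex cone formed by the series
$$\widehat\mu(z)=\int_{\C^2}\big(\cosh\re\langle\zeta,z\rangle-1\big)\,d\mu(\zeta),$$
where $\mu$ is a nonnegative $O(2)$-invariant measure with bounded support and $\int|\zeta|^2d\mu<\infty$. We write $\Phi\succeq\Psi$ if $\Phi-\Psi\in\CK$. Identify $\zeta$ with the real matrix $\Gamma$ for which $\re\langle\zeta,z\rangle=\operatorname{tr}(\Gamma^TZ)$.

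\begin{lem}\label{cone}
(1) The coefficient of each $v_i$ in $\Phi_0$ belongs to $\CK$.

(2) Let $\mu\star\nu$ be the image of the finite measure $\frac1{32}|\zeta\wedge\zeta'|^2d\mu(\zeta)d\nu(\zeta')$ under the map $(\zeta,\zeta')\mapsto\zeta+\zeta'$. Then
$$\MA(\widehat\mu,\widehat\nu)=(\mu\star\nu)(\C^2)+\widehat{\mu\star\nu}.$$

(3) The operator $\CL_n^{-1}$ preserves $\CK$ for every $n\ge1$.
\end{lem}

\begin{proof}
(1) Take $\zeta=\sqrt a\,e^{i\varphi}\gam_i$, where $\varphi$ is uniformly distributed and $a\in(0,1)$ has the measure $a^{-1}(1-a)^{-1/2}da$. The coefficient of $|\langle\gam_i,z\rangle|^{2j}$ in $\widehat\mu$ is then $B(j,\frac12)/(4^jj!^2)=1/(j\,(2j)!)$.

(2) We have $\widehat\mu_{a\bar b}=\frac14\int\zeta_a\bar\zeta_b\,e^{\re\langle\zeta,z\rangle}d\mu$. Substitute this into the definition of $\MA$.

(3) On the real symmetric $2\times2$ matrices $Y$ with $0<Y<I$, consider the probability measure with density proportional to $(\det Y)^{n/2-1}\det(I-Y)^{-1/2}$. The matrix beta integral \cite[Theorem VII.1.7]{FK} says that, for the density $(\det Y)^{a-3/2}\det(I-Y)^{b-3/2}$, the mean of $Y_{11}^{k-l}(\det Y)^l$ is
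$$\frac{(a)_k\,(a-\frac12)_l}{(a+b)_k\,(a+b-\frac12)_l},\qquad (a)_k=a(a+1)\cdots(a+k-1).$$
In our case $a=(n+1)/2$ and $b=1$, so this mean equals
\begin{equation}\label{mean}
\frac{n(n+1)}{(2k+n+1)(2l+n)}.
\end{equation}

Let $T_n\Phi(Z)$ be the mean of $\Phi(ZY^{1/2})$. The operator $T_n$ preserves $\CA$ and commutes with the left action of $GL_2(\R)$. So it is a scalar on $\CA_{k,l}$. Applying it to the generator and putting $Z=I$, we see that this scalar is (\ref{mean}). By (\ref{eigen}), the denominator in (\ref{mean}) is the eigenvalue of $2\CL_n+n(n+1)$. Hence, on series without constant term,
\begin{equation}\label{green}
\CL_n^{-1}=\frac2{n(n+1)}\sum_{j\ge1}T_n^j.
\end{equation}
On measures, $T_n$ acts by averaging the contractions $\Gamma\mapsto\Gamma Y^{1/2}$. It preserves positivity, invariance, and the property of being supported in a given ball. It multiplies the second moment by $(n+1)/(n+3)$. So the sum (\ref{green}) preserves $\CK$.
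\end{proof}

\subsection{Lower bounds}

For $k\in\Z_{\ge0}^r$ with $|k|=n+1$, denote by $b[k]$ and $\Phi[k]$ the coefficients of $v^k$ in $b_n$ and $\Phi_n$. Call $k$ \emph{spanning} if the vectors $\gam_i$ with $k_i>0$ span $\R^2$.

\begin{proposition}\label{bounds}
(1) All the numbers $b[k]$ are nonnegative. For $|k|\ge2$, one has $b[k]>0$ if and only if $k$ is spanning.

(2) For any finite set of spanning multi-indices there is a constant $C$ such that $b[k]\ge C^{-m}$ whenever $k$ is a sum of $m$ elements of this set, repetitions being allowed.
\end{proposition}

\begin{proof}
(1) By Lemma \ref{cone} and induction, $b[k]\ge0$ and $\Phi[k]=\widehat\mu_k\in\CK$. We take for $\mu_k$ the measures constructed in the proof of that lemma. Keeping a single term of (\ref{recursion}), we get for any splitting $k=k'+k''$
\begin{equation}\label{oneterm}
n\,b[k]\ge(\mu_{k'}\star\mu_{k''})(\C^2),\qquad
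\Phi[k]\succeq\CL_n^{-1}\widehat{\mu_{k'}\star\mu_{k''}}.
\end{equation}
If $|k|\ge2$ and $k$ is not spanning, then $b[k]=0$ by Lemma \ref{poly} and Theorem \ref{rec}.

For spanning $k$, we show by induction that $b[k]>0$ and that the absolutely continuous part of $\mu_k$ has a density which is positive almost everywhere near $0$. Write $k=k'+k''$, where $|k''|=1$ and either $|k'|=1$ or $k'$ is spanning. In both cases $\mu_{k'}\star\mu_{k''}$ gives positive mass to the invertible matrices. In the first case this is because two non-parallel real vectors are added with independent phases. In the second case it is because this measure has a nonzero absolutely continuous part. Thus $b[k]>0$. By the polar decomposition, $T_n$ takes the invariant measure on an orbit $\Gamma\cdot O(2)$ with $\det\Gamma\ne0$ to a density which is positive almost everywhere on $\{\Gamma g:\|g\|<1\}$. In view of (\ref{green}), this completes the induction.

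(2) If $k'$ and $k''$ are spanning, then $\mu_{k'}\star\mu_{k''}$ dominates a continuous density which is positive at $0$: replace both measures by bounded densities which they dominate. Choose a ball $B$ centered at $0$ on whose closure these densities are positive, for the finitely many splittings which occur for $m=2,3$. Let $\rho$ be a smooth invariant density, positive inside $B$ and zero outside.

Integration by parts gives $\CL_n\widehat\rho=\widehat g_n$, where $g_n$ is an invariant signed density supported in $\bar B$, and $|g_n|\le C_1n$. By Lemma \ref{cone}(3), if a measure $\nu$ dominates $\eps$ times the Lebesgue measure of $B$, then
$$\CL_n^{-1}\widehat\nu\succeq\frac{\eps}{C_1n}\,\widehat\rho.$$
So for $m=2,3$ there are numbers $a_m>0$ such that $\Phi[k]\succeq a_m\widehat\rho$ for all sums $k$ of $m$ elements. The density $\rho\star\rho$ is bounded below on $B$, and $n=O(m)$. Hence, by (\ref{oneterm}), the same holds for $m\ge4$ with
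$$a_m=\frac{c_1}m\,a_{\lfloor m/2\rfloor}a_{\lceil m/2\rceil},$$
and moreover $b[k]\ge c_2a_m$, for some constants $c_1,c_2>0$. The sum of the logarithms of the indices over the binary tree of repeated halvings of $m$ is $O(m)$. Thus $\log a_m=O(m)$.
\end{proof}

\section{Correspondence theorem}\label{sec-corr}

\subsection{Stretching the neck}

Let $\Sig$ be a real rational surface whose real part is a torus $L$, and fix a real K\"ahler form on $\Sig$. For every real class $D$ the number $DK_\Sig$ is even. Fix an equivariant Weinstein neighborhood of $L$. Rescaling its fibers, identify it with $\{|y|<3R\}\subset\T$, where $R$ is a large parameter.

Choose a smooth nondecreasing function $f_1$ equal to $1$ on $[0,1]$ and to the identity on $[2,\infty)$. Put $f(r)=f_1(r/R)$, and define an almost complex structure $J_R$ on $\T$ by $J_R\partial_{\theta_j}=f(|y|)\partial_{y_j}$ (cf. \cite{DGI}). It is standard for $|y|\le R$ and cylindrical for $|y|\ge2R$. The closed Reeb orbits are the oriented closed geodesics of $L$. Those of a given class $\gam\in\Z^2\setminus\{0\}$ form a Morse--Bott circle, and their multiplicity is the greatest common divisor $d(\gam)$ of the coordinates of $\gam$.

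A real tame almost complex structure $J$ on $\Sig\setminus L$ is called \emph{admissible} if it coincides with the above cylindrical structure on $\{0<|y|<3R\}$. Joining $J_R$ and $J$ by a long neck gives a real almost complex structure on $\Sig$. We use the following standard facts.

\begin{itemize}
\item \emph{Compactness} \cite{BEHWZ,CM}. As the length of the neck tends to infinity, rational curves of a given class subconverge to a genus zero building, with levels in $\T$, in the symplectization, and in $\Sig\setminus L$. The total length of the orbits between two levels is bounded in terms of the area of the class and the size of the Weinstein neighborhood. So their classes belong to a finite set which does not depend on $R$ and $J$.

\item \emph{Transversality} \cite{Bo,Wen,W2}. A sphere in $\Sig\setminus L$ with $k$ punctures and Maslov index $\mu$ has index $\ind=\mu+k-2$. Here $\mu$ is even, since $L$ is orientable. For generic admissible $J$, simple curves have nonnegative index, and those of index $0$ form a countable set. By the Riemann--Hurwitz formula, a cover of degree $d$ has at least $d$ times the index of the underlying curve. The planes of index $1$ are simple and immersed, and form a one-dimensional manifold. For any $J$, an immersed plane of index $1$ is regular, even with its orbit fixed.

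\item \emph{Gluing} \cite{Bo}. Consider a rigid two-level building formed by regular curves, for which the point constraints and the matching conditions in the circles of orbits are transverse. For every sufficiently long neck, there is exactly one holomorphic curve near this building for each way of matching the sheets over the orbits, and this curve is regular.
\end{itemize}

The next lemma allows us to replace $J_R$ by the standard structure of $\T$.

\begin{lem}\label{compare}
Fix a generic $\bp\in L^{2p-1}$ and a finite set of classes of orbits, and let $R$ be large enough. Suppose that several nonconstant punctured $J_R$-holomorphic discs with boundary on $L$ have at most $p$ ends in total, all in the given classes, and that their boundaries cover $\bp$. Then there is only one disc, and it has $p$ ends. Such discs are regular. They correspond bijectively to the discs (\ref{disc}) through $\bp$, with the same types and signs.
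\end{lem}

\begin{proof}
On a $J_R$-holomorphic curve one has $\operatorname{div}(\nabla y/f)=0$, so convex functions of $y$ obey the maximum principle. For a convex function $\psi$, the form $\sum\psi_{jk}(y)\,d\theta_j\wedge dy_k$ is exact and nonnegative on $J_R$-complex lines. By Stokes' formula, the area of our discs over any ball $|y-y_0|\le r$ is therefore $O(r)$, uniformly in $y_0$ and $R$.

Let $R\to\infty$. By target-local compactness \cite{Fi}, the doubles of the discs subconverge to real curves in $\T$ with linear area growth, that is, to algebraic curves. Consider the component of $\{|y|\le r\}$ containing the boundary of one of our discs. By the maximum principle, each of its other boundary circles cuts off at least one end. So the part of the limit connected to the boundaries has at most $p$ punctures. Since $\bp$ is generic, it is a single disc (\ref{disc}) with $p$ punctures. Hence for large $R$ there is a single disc, and outside a compact piece it consists of $p$ half-cylinders of the classes $\gam_j$.

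Take points on such half-cylinders with $|y|\to\infty$. Translate them to the origin, and divide $y$ by the value of $f$ at these points. The limit is again an algebraic curve. By the maximum principle it has only two ends, so it is a straight cylinder of class $\gam_j$. Consequently, far from $L$ each half-cylinder is a graph of small slope over a straight one, uniformly in $R$.

Choose orthonormal coordinates $(\theta_1,y_1)$ along $\gam_j$ and $(\theta_2,y_2)$ across it. The closed form $d\theta_1\wedge dy_2+dy_1\wedge d\theta_2$ vanishes on $J_R$-complex lines. So the mean $\bar y_2$ of $y_2$ over the circles $y_1=\mathrm{const}$ of the graph is constant. Put $d\sigma=dy_1/f(y_1)$ and $\eta=(y_2-\bar y_2)/f(y_1)$. The equations of the graph become
$$\partial_\sigma\theta_2=-\frac{f(y_1)^2}{f(|y|)^2}\,\partial_{\theta_1}\eta,\qquad
\partial_\sigma\eta=\partial_{\theta_1}\theta_2-f'(y_1)\eta.$$
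This is an $O(1/R)$ perturbation of the Cauchy--Riemann equations, uniformly in $\sigma$. The mean of $\eta$ is zero, and the mean of $\theta_2$ does not enter the right-hand sides. On the nonconstant Fourier modes the Cauchy--Riemann equations have an exponential dichotomy. So the small solutions converge exponentially, and their restrictions to a fixed circle form a Banach manifold which tends in $C^1$, as $R\to\infty$, to the corresponding manifold for the standard structure.

Our discs are thus the solutions of a boundary value problem on a compact piece, and this problem tends in $C^1$ to the one which defines the discs (\ref{disc}) through $\bp$. The latter are regular, because $\bp$ is a regular value of $\ev$. The implicit function theorem gives the bijection and the regularity. The signs are determined on the compact piece, so they agree.
\end{proof}

\subsection{Planes of Maslov index two}

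Let $J$ be generic and admissible. Call an orbit \emph{good} if its underlying simple orbit is not covered by an end of a curve of index $0$, and if it is a regular value of the map taking a plane of index $1$ to its orbit. Almost all orbits are good. Any finite set of orbits given in advance consists of good orbits for generic $J$.

A \emph{tail} is a connected genus zero building without boundary and with exactly one free end, this end belonging to a component in $\Sig\setminus L$. Its Maslov index is the sum of the Maslov indices of its components in $\Sig\setminus L$. The following count is a variant of the one in \cite{W2}.

\begin{lem}\label{tail}
A tail has Maslov index at least $2$. If equality holds and the free end is a good orbit, then the tail is a single plane.
\end{lem}

\begin{proof}
Let the nonconstant components in $\Sig\setminus L$ have $k_i$ punctures, $\nu_i$ nodal points, and indices $\ind_i$. The domain of the tail, with the nodes smoothed, is a disc. Each connected piece of the complement of these components has at least two boundary circles, because $\T$ is exact and no closed geodesic is contractible. Counting Euler characteristics, we get $\sum(2-k_i-\nu_i)\ge1$. Hence
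$$\mu=\sum(\ind_i+2-k_i)\ge1+\sum\ind_i+\sum\nu_i.$$
Since $\mu$ is even, $\mu\ge2$.

Suppose that $\mu=2$. Then there are no nodes, as they would give $\sum\nu_i\ge2$, and $\sum\ind_i\le1$. If the tail is not a plane, it has a leaf different from the component with the free end. This leaf is a plane in $\Sig\setminus L$, so its index is odd. The component with the free end then has index $0$, and its orbit is not good.
\end{proof}

A plane of Maslov index $2$ and its conjugate together represent a real class $D$ with $-DK_\Sig=2$, which we call the class of the plane. Let $n(D,\gam)$ be $d(\gam)$ times the number of planes of class $D$ asymptotic to a good orbit of class $\gam$. This number is finite by compactness and Lemma \ref{tail}. We show below that, in the range of classes used, it does not depend on the orbit. Define the \emph{potential}
$$V=\sum_{D,\,\pm\gam}n(D,\gam)\,q^D\cosh\langle\gam,x\rangle,$$
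where $q^Dq^{D'}=q^{D+D'}$ and each pair $\pm\gam$ is taken once. Only finitely many terms have area below a given bound.

\subsection{Correspondence}

\begin{thm}\label{corr}
Fix finitely many real classes $D$ with $-DK_\Sig>0$. If $R$ is large enough and $J$ is a generic admissible structure, then for each of them $W(\Sig,D)$ is the coefficient of $q^Dt^{2p-2}/(2p-2)!$ in $\beta_V(t)$, where $2p=-DK_\Sig$. That is,
\begin{equation}\label{formula}
W(\Sig,D)=\frac1{p!}\sum_{\substack{D_1+\dots+D_p=D\\ \pm\gam_1,\dots,\pm\gam_p}}P(\gam_1,\dots,\gam_p)\prod_{j=1}^pn(D_j,\gam_j).
\end{equation}
\end{thm}

\begin{proof}
Choose a generic configuration $\bp\in L^{2p-1}$ for each $D$. Take $R$ so large that Lemma \ref{compare} applies to these configurations and to a single point, with all the classes of orbits allowed by the area bound. For generic $J$, the ends of the finitely many discs through $\bp$ are good orbits.

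Stretch the neck, and consider a limit of halves of real rational curves of class $D$ through $\bp$. Its boundary lies on discs in $\T$. Take the maximal connected part of the building which contains the boundary and has no component in $\Sig\setminus L$. The rest of the building consists of tails. Their Maslov indices add up to $2p$, so by Lemma \ref{tail} there are at most $p$ tails.

Each end of a disc leads to at least one tail. Each nonconstant component attached to a disc at an interior point leads to at least two. All these tails are distinct, since the genus is zero. In particular, the discs are not all constant: for $p=1$ this would give two tails, and for $p\ge2$ the boundary contains distinct points. By Lemma \ref{compare}, there is exactly one nonconstant disc, and it has $p$ ends. So each end leads to exactly one tail, through trivial cylinders, and there is nothing else. By Lemma \ref{tail}, the tails are planes of Maslov index $2$.

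Conversely, each building formed by such a disc and such planes is regular and transverse. By gluing, it is the limit of exactly $\prod d(\gam_j)$ discs in $\Sig$. These meet $L$ only in the part close to the disc $u\subset\T$, so their Welschinger sign is $w(u)$. All of them are regular, so a small generic perturbation of the almost complex structure does not change the count. Each real curve has two halves, and the ends of a half can be labelled in $p!$ ways. This gives (\ref{formula}), provided that the numbers $n(D_j,\gam_j)$ do not depend on the orbits.

To prove this independence, apply the above to a class $D'$ with $-D'K_\Sig=2$, and to a point on a good orbit of class $\gam$. For a long neck, the real curves of class $D'$ through this point whose real part has class $\pm\gam$ all have sign $+1$. Their number is the value of $n(D',\gam)$ at this orbit. Take two such points, and fix a generic real structure on $\Sig$ with a sufficiently long neck. A reducible or multiple real rational curve of class $D'$ has components of anticanonical degree $1$. These are not real, so the curve is a conjugate pair, and the real part of its domain is a point. Since $\gam\ne0$, our curves cannot degenerate in this way. By the proof of Welschinger's theorem \cite{W1}, along a generic path joining the two points our curves appear and disappear only in pairs of opposite signs, at cuspidal curves. The class of the real part is constant in these families. So the two numbers are equal.
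\end{proof}

\section{Properties of Welschinger invariants}\label{sec-prop}

\subsection{Auxiliary statements}

Theorems \ref{corr} and \ref{rec} and Proposition \ref{bounds}(1) give the following criterion.

\begin{lem}\label{criterion}
Let $-DK_\Sig=2p>0$. Then $W(\Sig,D)\ge0$. For $R$ and $J$ as in Theorem \ref{corr}, one has $W(\Sig,D)>0$ if and only if there are pairs $(D_j,\gam_j)$, $j=1,\dots,p$, such that $n(D_j,\gam_j)>0$, $\sum D_j=D$, and either $p=1$ or the $\gam_j$ span $\R^2$. \qed
\end{lem}

Let $F_1,F_2$ be the classes of the two rulings of the hyperboloid, and $E_i,\bar E_i$ the exceptional classes of $\Sig_s$. The real classes are
$$(a,b;m_1,\dots,m_s)=aF_1+bF_2-\sum m_i(E_i+\bar E_i),$$
and for such a class $p=a+b-\sum m_i$. The invariant $W$ does not change if we permute the $m_i$, add zero entries, or exchange $a$ and $b$. It is also preserved by
\begin{equation}\label{reflect}
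(a,b;m_1,m_2,\dots)\mapsto(a+b-2m_1,b;\,b-m_1,m_2,\dots).
\end{equation}
Indeed, this is the change of basis obtained by contracting $F_1-E_1$ and $F_1-\bar E_1$ instead of $E_1$ and $\bar E_1$.

The proof of the next lemma uses the degeneration behind the Abramovich--Bertram formula \cite{AB}.

\begin{lem}\label{move}
(1) If $m_1>m_2$ and $W(a,b;m_1,m_2,\dots)>0$, then $W(a,b;m_1-1,m_2+1,\dots)>0$.

(2) If $m_1+m_2\le b+1$ and $W(a-2,b;m_1-1,m_2-1,\dots)>0$, then $W(a,b;m_1,m_2,\dots)>0$.
\end{lem}

\begin{proof}
The substitution (\ref{reflect}) turns (2) into a case of (1). To prove (1), denote the two classes by $D$ and $D'$. By deformation invariance, we may take the second blown-up point infinitely near to the first. Then $S=E_1-E_2$ and its conjugate $\bar S$ are $(-2)$-curves disjoint from $L$. Fix $R$ suitable for $D$ and $D'$. Let $J_0$ be an admissible structure which is the given complex structure near $S\cup E_2$ and $\bar S\cup\bar E_2$, and is generic elsewhere. Choose generic admissible structures $J_\nu\to J_0$.

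Passing to a subsequence, we may assume that the pairs $(D_j,\gam_j)$ given by Lemma \ref{criterion} for $D$ are the same for all $J_\nu$. Take planes of these classes with distinct generic fixed orbits, and pass to the limit. Remove from a limit building the covers of $S$ and $\bar S$, which have Maslov index $0$. The count in Lemma \ref{tail} shows that each remaining connected part has Maslov index at least $2$. So only one part remains, and it is a plane. We obtain $J_0$-holomorphic planes with the same vectors $\gam_j$ and with total class $D-k(S+\bar S)$, for some $k\ge0$.

By genericity, these planes and their conjugates are immersed and cross $S\cup E_2$ transversally at smooth points. Altogether they meet $S$ in $m_1-m_2+2k\ge k+1$ points and $E_2$ in $m_2-k$ points. Contract $S\cup E_2$ to the origin of $\C^2$, so that the second point corresponds to the direction of the $z_1$-axis. The branches through $S$ become smooth branches transverse to this axis. The branches through $E_2$ become graphs $z_2=z_1^2g(z_1)$.

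For small $\eps$, replace each of the latter by $z_2=z_1(z_1-\eps)g(z_1)$, and translate $k+1$ of the former by $(\eps,0)$. Cut off these changes in a spherical shell in which the branches are pairwise disjoint. A small change of $J_0$ in the shell makes the new branches holomorphic. Now blow up $(0,0)$ and $(\eps,0)$, and do the conjugate construction near $\bar S\cup\bar E_2$.

The result is $\Sig$ with an admissible structure close to $J_0$, and a collection of immersed planes with the vectors $\gam_j$. Each plane still has Maslov index $2$. The total multiplicities at the two points are $m_1-1$ and $m_2+1$, so the total class is $D'$. These planes are regular with fixed orbits. Hence they persist for all nearby orbits and for nearby generic structures. Lemma \ref{criterion} gives $W(\Sig,D')>0$.
\end{proof}

\subsection{Positivity and asymptotics}\label{sec-main}

\begin{thm}\label{main}
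Let $\Sig$ be a real rational surface whose real part is a torus, for example the hyperboloid blown up at any number of pairs of conjugate imaginary points. Let $D$ be a real divisor class with $-DK_\Sig>0$. Then $W(\Sig,D)\ge0$. If $D$ is nef and big, then the following holds.

(1) The invariant $W(\Sig,D)$ is positive. So are the Welschinger invariants of the class $D$ with any number of conjugate pairs among the point constraints.

(2) One has
$$\log W(\Sig,nD)=(-DK_\Sig)\,n\log n+O(n),\qquad n\to\infty,$$
and $\log W(\Sig,nD)/\log GW_0(\Sig,nD)\to1$, where $GW_0$ is the genus zero Gromov--Witten invariant.
\end{thm}

\begin{proof}
Nonnegativity is a part of Lemma \ref{criterion}.

{\bf (1)} Identify $\Sig$ with some $\Sig_s$ by a real deformation. In any basis obtained by the transformations above, the classes $F_1,F_2,E_i$ have nonzero Gromov--Witten invariants, so they are effective on $\Sig$. Thus a nef class has $a,b,m_i\ge0$ in every such basis. If $2m_i>\min(a,b)$ for some $i$, a transformation of type (\ref{reflect}) lowers $a+b$. So we may assume that $D$ is \emph{reduced}, by which we mean that
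$$a,b\ge1,\qquad0\le2m_i\le\min(a,b),\qquad\sum m_i<a+b.$$
We prove that $W>0$ for all reduced classes by induction on $a+b$. Arrange that $a\ge b$ and $m_1\ge m_2\ge\cdots$.

\emph{Case $m_4=0$.} The class comes from the Del Pezzo surface $\Sig_3$. It is a nonnegative combination of the nef classes $F_1$, $F_2$, $(2,2;1)$, $(2,2;1,1)$, $(2,2;1,1,1)$, and its square is positive. For real nef and big classes on Del Pezzo surfaces of degree at least $2$ whose real part is a torus, positivity is proved in \cite[Theorem 2.2]{IKS3}.

\emph{Case $m_4\ge1$ and $a\ge2m_3+2$.} The class
$$D'=(a-2,b;m_1-1,m_2-1,m_3,\dots)$$
is reduced, and $m_1+m_2\le b$. Apply the induction hypothesis and Lemma \ref{move}(2).

\emph{Case $m_4\ge1$ and $a\le2m_3+1$.} Here $m_1=m_2=m_3=m$ and $a,b\in\{2m,2m+1\}$, so
$$m_4+m_5+\dots\le a+b-3m-1\le m+1.$$
We have $m+m_4\le a-1$: this is clear if $a=2m+1$, and for $a=2m$ it follows from the last display. Put
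$$D''=(a-2,b-2;m-1,m-1,m-1,m_4-1,m_5,\dots).$$
By Lemma \ref{move}(2) with the two rulings exchanged, $W(D'')>0$ implies $W(D')>0$, which implies $W(D)>0$ as before. The class $D''$ is reduced unless $b=2$ or $m_5=m$. If $b=2$, then $D=(3,2;1,1,1,1)$ and $D''=F_1$, whose invariant is $1$. If $m_5=m$, then $D=(3,3;1,1,1,1,1)$. By Lemma \ref{move}(1) it is then enough to treat $(3,3;2,0,1,1,1)$. The transformation (\ref{reflect}) takes this class to the reduced class $(2,3;1,0,1,1,1)$, which has smaller $a+b$. The induction is complete.

The invariant with $l\le p-1$ conjugate pairs of point constraints is the purely real invariant of the class obtained by appending $l$ entries equal to $1$. If $\min(a,b)\ge2$, this class is reduced. If $\min(a,b)=1$, then all $m_i$ vanish and the curves are graphs of rational functions, so the invariant equals $1$.

{\bf (2)} Let $n\ge2$, and apply Theorem \ref{corr} to the classes $2D$, $3D$ and $nD$. By part (1) and Lemma \ref{criterion}, there are $2p$ pairs $(D_j,\gam_j)$ with total class $2D$ and $3p$ pairs with total class $3D$, such that all $n(D_j,\gam_j)\ge1$ and the vectors of each group span $\R^2$. These $5p$ vectors may depend on $n$, but they belong to a finite set independent of $n$. Coefficientwise,
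$$V\ge\frac1{5p}\sum_{j=1}^{5p}q^{D_j}\cosh\langle\gam_j,x\rangle.$$
All terms in (\ref{formula}) are nonnegative, so replacing $V$ by the right-hand side gives a lower bound for $W(\Sig,nD)$.

Let $k',k''\in\Z_{\ge0}^{5p}$ be the indicator vectors of the two groups, and write $n=2n'+3n''$ with $n',n''\ge0$. The multi-index $k=n'k'+n''k''$ contributes to the class $nD$. By Theorem \ref{rec} and Proposition \ref{bounds}(2),
$$W(\Sig,nD)\ge(2np-2)!\;2^{np-1}(5p)^{-np}\,b[k]\ge(2np-2)!\;C^{-n},$$
with $C$ independent of $n$. This is the required lower bound.

For the upper bound, use $W\le GW_0$. By \cite[Theorem 1]{IKS1}, on a blow-up of the plane one has $\log GW_0(nD)=(-DK)\,n\log n+O(n)$ whenever $GW_0(D)\ne0$, $-DK\ge2$ and $D^2>0$. These hypotheses hold here by part (1); if $s=0$, first blow up a point.
\end{proof}

\begin{rem}\label{sharp}
Welschinger \cite[Section 3]{W2} computed the invariant of plane curves of degree $7$ through $10$ conjugate pairs of points, which is $-14336$. He also computed the invariant of curves of bidegree $(4,4)$ on the ellipsoid through $7$ conjugate pairs and one real point, which is $-256$. These are purely real invariants of nef and big classes on the corresponding imaginary blow-ups, and they persist under further blow-ups. A real rational surface whose real part is nonempty, connected and different from a torus is deformation equivalent to a blow-up of the plane or of the ellipsoid. So, among surfaces with nonempty connected real part, those of Theorem \ref{main} are the only ones for which positivity survives an arbitrary number of imaginary blow-ups.
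\end{rem}

\end{document}
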